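\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ti}{\widetilde}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}

\title[Unconditional uniqueness by a change of variables]
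{Unconditional uniqueness for nonlinear dispersive equations
by a single change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kishimoto reduces unconditional uniqueness for a periodic
dispersive equation to either of two sets of multilinear estimates for its
nonlinearity. Its proof applies the normal form reduction infinitely many
times and controls the resulting terms, which are indexed by ordered trees.

In this article, we give a short proof of the same theorem, under both sets of
hypotheses. The infinite iteration is replaced with one near-identity change of
variables for the Galerkin truncation, obtained from the contraction mapping
principle. The proof needs no trees, no decomposition into resonant and
non-resonant parts, and no multilinear estimate of degree higher than that of
the equation.
\end{abstract}

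\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A Cauchy problem is said to have \emph{unconditional uniqueness} (UU) in a
Banach space $B$ if two distributional solutions in $C_TB:=C([0,T];B)$ with the
same initial value must coincide. The notion goes back to Kato \cite{K95}. At
low regularity it does not come with the usual local theory, which identifies
the solution only among functions having some additional space-time bounds.

On the torus, a standard tool for UU is the \emph{normal form reduction} (NFR):
one integrates the rapidly oscillating interactions by parts in time and
substitutes the equation. Finitely many steps suffice for the KdV equation, as
shown by Babin, Ilyin and Titi \cite{BIT11}. For the cubic nonlinear
Schr\"odinger equation (NLS), Guo, Kwon and Oh \cite{GKO13} introduced an
infinite iteration. Kwon, Oh and Yoon \cite{KOY20} reduced the estimates in
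this scheme to repeated use of basic trilinear ones, and Kishimoto \cite{K19}
established an abstract criterion, with applications to the cubic, fractional
and derivative NLS and to the Zakharov system. The scheme has also been used for
nonlinear smoothing \cite{CS19} and at endpoint regularity \cite{K25}, and its
algebra has been reorganized in \cite{B24}.

As far as we know, infinite NFR is the only available route to the criterion of
\cite{K19}. It requires the following work.
\begin{enumerate}
\item[(a)] The terms of each generation are enumerated by ordered trees, whose
number grows factorially.
\item[(b)] Each generation is split into resonant and non-resonant parts, with
thresholds growing fast enough to defeat the factorial.
\item[(c)] Four families of multilinear estimates of unbounded degree are
proved by induction.
\item[(d)] Every integration by parts, and the passage to the limit equation,
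is justified for rough solutions.
\end{enumerate}
Our purpose is to prove the criterion without any of these steps.

\medskip
To state it, fix $p\ge2$ and consider
\begin{equation}\label{Abs}
\begin{gathered}
\p_t\om_n(t)=\cN(t,\om(t))_n+\cR[\om]_n(t),\qquad n\in\Z^d,\\
\cN(t,\om)_n:=\sum_{n=n_1+\dots+n_p}e^{it\phi}\,m\,\om_{n_1}\cdots\om_{n_p},
\end{gathered}
\end{equation}
where $\phi\in\R$ and $m\in\mathbb{C}$ are arbitrary functions of
$(n,n_1,\dots,n_p)$. This is the form taken by a periodic dispersive equation
in the interaction representation. We put
$\|\om\|_{\ell^2_s}:=\|\LR{n}^s\om_n\|_{\ell^2(\Z^d)}$ with
$\LR{n}:=(1+|n|^2)^{1/2}$. By a solution we mean $\om\in C_T\ell^2_s$
satisfying \eqref{Abs} in $\mathcal{D}'((0,T))$ for every $n$. The remainder is
understood to be non-anticipating, that is, $\cR[\om](t)$ is determined by
$\om|_{[0,t]}$.%
\footnote{This includes remainders evaluated pointwise in time, which is how
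$\cR$ is used in \cite[Section~2]{K19}. Some convention of this kind is
necessary: if $m=0$ and $\cR[\om]=\om(T)/T$, then $\om(t)=ta$ is a solution for
every $a\in\ell^2_s$.}
For a function $k(\phi)\ge0$ and non-negative sequences $a=(a^1,\dots,a^p)$,
let
\[
\cS[k](a)_n:=\sum_{n=n_1+\dots+n_p}k(\phi)\,|m|\,a^1_{n_1}\cdots a^p_{n_p},
\]
and let $\chi_\mu$ be the characteristic function of $[\mu,\mu+1)$.

\begin{thm}[{\cite[Theorem~1.1]{K19}}]\label{thm:main}
Let $s\in\R$ and $T>0$. Suppose that
\[
(R)\qquad \cR:C_T\ell^2_s\to C_T\ell^2_s\quad
\text{is bounded and Lipschitz on bounded sets.}
\]
Let $X$ be a Banach space of functions on $\Z^d$ such that
\begin{equation}\label{solid}
|x|\le|\ti x|,\quad \ti x\in X\qquad\Longrightarrow\qquad
x\in X,\quad \|x\|_X\le C\|\ti x\|_X .
\end{equation}
Suppose that one of the following holds, for all non-negative $a^1,\dots,a^p$
and all $1\le j\le p$.

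$[A]$ For some $\de\in(0,\frac12)$,
\begin{align*}
&(A1)&\big\|\cS[\LR{\phi}^{-1/2}](a)\big\|_{\ell^2_s}
&\le C\textstyle\prod_l\|a^l\|_{\ell^2_s},\\
&(A2)&\big\|\cS[\LR{\phi}^{-(1-\de)}](a)\big\|_{X}
&\le C\|a^j\|_X\textstyle\prod_{l\ne j}\|a^l\|_{\ell^2_s},\\
&(A3)&\big\|\cS[1](a)\big\|_{X}
&\le C\textstyle\prod_l\|a^l\|_{\ell^2_s}.
\end{align*}

$[B]$ The estimate $(A3)$ holds and, for some $s_1<s<s_2$,
\begin{align*}
&(B1)&\sup_{\mu\in\Z}\big\|\cS[\chi_\mu](a)\big\|_{\ell^2_{s_1}}
&\le C\textstyle\prod_l\|a^l\|_{\ell^2_{s_1}},\\
&(B1)'&\big\|\cS[1](a)\big\|_{\ell^2_{s_2}}
&\le C\textstyle\prod_l\|a^l\|_{\ell^2_{s_2}},\\
&(B2)&\sup_{\mu\in\Z}\big\|\cS[\chi_\mu](a)\big\|_{X}
&\le C\|a^j\|_X\textstyle\prod_{l\ne j}\|a^l\|_{\ell^2_{s_1}},\\
&(B2)'&\big\|\cS[1](a)\big\|_{X}
&\le C\|a^j\|_X\textstyle\prod_{l\ne j}\|a^l\|_{\ell^2_{s_2}}.
\end{align*}

Then \eqref{Abs} has at most one solution in $C_T\ell^2_s$ with a given initial
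value.
\end{thm}

Here is the idea of the proof. The projection $u$ of a solution to the
frequencies $|n|\le K$ solves a finite-dimensional ODE, up to an error which
tends to zero in $X$ as $K\to\infty$. We construct a substitution $u=W(t,z)$
which turns the vector field of this ODE into one that is Lipschitz in
$\ell^2_s$, uniformly in $K$. The differential of $W$ is close to the identity
both on $\ell^2_s$ and on $X$, so the error is still negligible in the new
variable, and Gronwall's inequality applies. To find $W$, we freeze $z$ and
solve one equation
\[
g=z+\cB(g,\dots,g)
\]
for an almost periodic function $g=W(\cdot,z)$, where $\cB$ is a damped time
primitive of the nonlinearity. The cases $[A]$ and $[B]$ differ only in the
damping and in the norms used for this equation.

\begin{rem}
We indicate where the ingredients come from.

(i) The use of a second space $X$ to dispose of an error term is already
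central to the NFR proofs \cite{GKO13,K19}. The H\"older argument in Case $[B]$
is adapted from \cite[Remark~2.4]{K19}. There it is applied to the term of a
whole tree, whereas we apply it to a single $p$-linear term, in a product space
of Calder\'on \cite{C64}.

(ii) The closest arguments without higher-order expansions that we know are
those of Luo and Zheng \cite{LZ26} and of Chen, Holmer and Shen \cite{CHS26},
for critical NLS on tori. Both use stability of the flow in a negative Sobolev
space, and in \cite{LZ26} the Galerkin error is transported by the linearized
truncated flow. Our treatment of the error is of the same type, with $W$ in
place of the flow. We do not use the flow because $[A]$ gives no evident bound
for its linearization on $X$. Indeed, the phase $\phi$ may be cancelled by the
time frequency $\si$ of the factors, and then the gain required by $(A2)$ is
lost. The term $|\si|$ in our damping \eqref{damping} prevents this.

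(iii) Near-identity substitutions built from a damped primitive are classical
in the averaging method \cite{BM61}. The form of $W$ resembles a modulated
Fourier expansion \cite{CHL03}, and weights in the time frequency are familiar
from Bourgain's spaces \cite{B93}. No result of the works cited in this article
is used in the proof.
\end{rem}

The proof occupies Section~\ref{sec:proof}. We construct $W$ in
Section~\ref{subsec:NF} from the $p$-linear estimates of
Proposition~\ref{prop:multi}, deduce the theorem in Section~\ref{subsec:main},
and prove the proposition in Section~\ref{subsec:multi}. Systems are discussed
in Section~\ref{subsec:system}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract theory}\label{sec:proof}

The hypotheses of Theorem~\ref{thm:main} are in force throughout this section.
In Case $[B]$ we set $\de:=\frac{s-s_1}{s_2-s_1}\in(0,1)$, so that
$s=(1-\de)s_1+\de s_2$.

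\subsection{Notation}

We write $Y:=\ell^2_s$, and the letter $E$ stands for either $Y$ or $X$.
Passing to the equivalent norm $\sup_{|y|\le|x|}\|y\|_X$, we may assume that
$C=1$ in \eqref{solid}. Applying \eqref{solid} to the restriction of a sequence
to one point, we see that convergence in $X$ implies convergence of each
coordinate.

For $K\ge1$, let $\Pi=\Pi_K$ be the multiplication by the characteristic
function of $\{|n|\le K\}$. Thus $\Pi X\subset\Pi Y$ are finite-dimensional
complex spaces, which we equip with the norms of $X$ and $Y$, respectively. We
put
\[
\cN_K(t,z):=\Pi\cN(t,z)\quad(z\in\Pi Y),\qquad
U_r:=\{z\in\Pi Y:\|z\|_Y<r\}.
\]
The dependence of other objects on $K$ is suppressed, but \emph{constants
denoted by $C$ or $C_0$ never depend on $K$}.

Let $\cA$ be the Banach space of absolutely convergent trigonometric series
\[
g(t)=\sum_{\si\in\R}e^{it\si}\hat g(\si),\qquad \hat g(\si)\in\Pi Y,\qquad
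\|g\|_{\cA}:=\sum_{\si}\|\hat g(\si)\|_Y<\infty .
\]
Only countably many coefficients are non-zero, and they are determined by $g$.
We regard $\Pi Y$ as the subspace of constant functions. For a bounded function
$k(\phi,\si)$ and $g^1,\dots,g^p\in\cA$, define, for $|n|\le K$,
\[
\cT[k](g^1,\dots,g^p)_n(t):=\sum_{n=n_1+\dots+n_p}\ \sum_{\si_1,\dots,\si_p}
k(\phi,\si)\,m\,e^{it(\phi+\si)}\prod_{l=1}^p\hat g^l_{n_l}(\si_l).
\]
Here and below, $\si=\si_1+\dots+\si_p$ in such sums. Since the first sum is
finite, $\cT[k]$ is a bounded $p$-linear map on $\cA$ for each $K$. We
abbreviate $\cT[k](g,\dots,g)$ to $\cT[k](g)$. In particular,
$\cT[1](g)(t)=\cN_K(t,g(t))$.

\subsection{Normal form transformation}\label{subsec:NF}

For a parameter $\la\ge1$, we introduce the damping
\begin{equation}\label{damping}
\Lambda:=\la+|\si|\quad\text{in Case $[A]$},\qquad
\Lambda:=\la\quad\text{in Case $[B]$},
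\end{equation}
and the operators
\[
\cB:=\cT\Big[\frac{1}{\Lambda+i(\phi+\si)}\Big],\qquad
\cG:=\cT\Big[\frac{\Lambda}{\Lambda+i(\phi+\si)}\Big].
\]
Differentiating the series for $\cB(g)$ term by term produces the multiplier
$\frac{i(\phi+\si)}{\Lambda+i(\phi+\si)}$, whose modulus is at most one. Hence
$\cB(g)$ is a $C^1$ function of $t$, and
\begin{equation}\label{identity}
\p_t\cB(g)(t)=\cN_K(t,g(t))-\cG(g)(t),\qquad g\in\cA .
\end{equation}
The next proposition contains all the estimates that we need for these
operators.

\begin{prop}\label{prop:multi}
There is $C_0>0$ with the following property. For all $K,\la\ge1$ there exist
Banach spaces $\bY$ and $\bX$, continuously embedded in $\cA$, such that for
$(E,\bE)=(Y,\bY)$ and $(X,\bX)$, and for $1\le j\le p$,
\begin{gather}
\|z\|_{\bE}\le\|z\|_E\quad(z\in\Pi E),\qquad
\sup_{t\in\R}\|g(t)\|_E\le\|g\|_{\bE}\quad(g\in\bE),\label{est:emb}\\
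\|\cB(g^1,\dots,g^p)\|_{\bE}\le C_0\la^{-\de}\|g^j\|_{\bE}
\prod_{l\ne j}\|g^l\|_{\bY},\label{est:B}\\
\sup_{t\in\R}\|\cG(g^1,\dots,g^p)(t)\|_{Y}\le C_0\la\prod_{l}\|g^l\|_{\bY}.
\label{est:G}
\end{gather}
\end{prop}

Assuming this for the moment, we construct the change of variables. The symbol
$D$ denotes the differential in $z$.

\begin{lem}\label{lem:W}
Let $\rho\ge1$. For every $K$ there exist a $C^1$ map $W$ and a continuous map
$G$ from $\R\times U_{3\rho}$ to $\Pi Y$, both holomorphic in $z$, such that
\begin{gather}
\p_tW(t,z)=\cN_K(t,W(t,z))-G(t,z),\label{W:eq}\\
\|W(t,z)-z\|_Y\le\rho,\qquad \|G(t,z)\|_Y\le C(\rho),\label{W:bound}\\
\|DW(t,z)-I\|_{\Pi E\to\Pi E}\le\tfrac13\qquad(E=Y,X).\label{W:diff}
\end{gather}
\end{lem}

\begin{proof}
Fix $\la\ge1$, independent of $K$, such that
$pC_0\la^{-\de}(4\rho)^{p-1}\le\frac14$. Let $\cB'(g)$ be the derivative of the
polynomial $g\mapsto\cB(g)$. It is the sum of the $p$ linear maps obtained by
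placing $g$ in all but one of the arguments. By \eqref{est:B},
\begin{equation}\label{small}
\|g\|_{\bY}\le4\rho\quad\Longrightarrow\quad
\|\cB(g)\|_{\bY}\le\rho,\quad
\|\cB'(g)\|_{\bE\to\bE}\le\tfrac14\quad(\bE=\bY,\bX).
\end{equation}
For $z\in U_{3\rho}$, the map $g\mapsto z+\cB(g)$ is therefore a contraction of
the ball $\{\|g\|_{\bY}\le4\rho\}$. Its fixed point $g_z$ is the uniform limit
of the iterates starting from $0$. These are polynomials in $z$, so
$z\mapsto g_z\in\bY$ is holomorphic. Set
\[
W(t,z):=g_z(t),\qquad G(t,z):=\cG(g_z)(t).
\]
Then \eqref{W:eq} follows from $g_z=z+\cB(g_z)$ and \eqref{identity}, while
\eqref{W:bound} follows from \eqref{small}, \eqref{est:emb} and \eqref{est:G}.
Since $g_z$ and $\cG(g_z)$ are holomorphic with values in $\cA$, the maps $W$,
$DW$ and $G$ are jointly continuous. So is $\p_tW$, by \eqref{W:eq}, and thus
$W$ is $C^1$.

Differentiating the fixed point equation in a direction $x\in\Pi E$, we obtain
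\[
(Dg_z)x-x=\sum_{k\ge1}\cB'(g_z)^kx\qquad\text{in }\bY .
\]
By \eqref{small} and \eqref{est:emb}, this series also converges in $\bE$, to
the same element of $\cA$, and the $\bE$ norm of its sum is at most
$\frac13\|x\|_E$. Evaluation at $t$ gives \eqref{W:diff}.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming
Proposition~\ref{prop:multi}]
Let $\om,\ti\om$ be two solutions whose $C_TY$ norms are at most $\rho$, where
$\rho\ge1$, and put
\[
h(t):=\sup_{0\le t'\le t}\|\om(t')-\ti\om(t')\|_Y .
\]
Constants may now depend on $\rho$. A tilde marks the objects associated with
$\ti\om$.

\smallskip
\emph{Step 1: Truncation.} Set
\[
u:=\Pi\om,\qquad r:=\Pi\cR[\om],\qquad
e:=\Pi\big(\cN(t,\om)-\cN(t,u)\big).
\]
By $(A3)$, multilinearity and Dini's theorem,
\begin{equation}\label{error}
\sup_{t\in[0,T]}\|e(t)\|_X\le\sup_{t\in[0,T]}\|\cN(t,\om)-\cN(t,u)\|_X
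\le C\|(1-\Pi_K)\om\|_{C_TY}\to0
\end{equation}
as $K\to\infty$. In particular, each $\cN(t,\om(t))_n$ is a uniform limit of
continuous functions of $t$. Hence $u$ is a $C^1$ solution of
\begin{equation}\label{eq:u}
\p_tu=\cN_K(t,u)+r+e .
\end{equation}
Applying $(R)$ to the stopped paths $\om(\min\{\cdot,t\})$ and
$\ti\om(\min\{\cdot,t\})$, we also have
\begin{equation}\label{est:r}
\|r(t)\|_Y+\|\ti r(t)\|_Y\le C,\qquad \|r(t)-\ti r(t)\|_Y\le Ch(t).
\end{equation}

\smallskip
\emph{Step 2: Change of variables.} Let $W$, $G$ be as in Lemma~\ref{lem:W}. By
\eqref{W:diff}, $W(t,\cdot)$ is injective on the convex set $U_{3\rho}$, and
the Neumann series shows that $A:=(DW)^{-1}$ has norm at most $\frac32$ on both
$\Pi Y$ and $\Pi X$. By \eqref{W:bound} and \eqref{W:diff}, the map
$z\mapsto u(t)-(W(t,z)-z)$ is a contraction of $\overline{U_{2\rho}}$. Thus
\[
u(t)=W(t,z(t))
\]
for a unique $z(t)\in\overline{U_{2\rho}}$, and $z$ is $C^1$ by the implicit
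function theorem. We differentiate this relation and use \eqref{W:eq} and
\eqref{eq:u}. The terms $\cN_K(t,u)$ cancel, and we are left with
\begin{equation}\label{eq:z}
\p_tz=A(t,z)\big(G(t,z)+r+e\big).
\end{equation}
The maps $A(t,\cdot)$ and $G(t,\cdot)$ are holomorphic on $U_{3\rho}$, and are
bounded there in the operator norm of $\Pi Y$ and in $Y$, respectively,
uniformly in $t$ and $K$. By Cauchy's estimate on complex lines, they are
Lipschitz on $\overline{U_{2\rho}}$ in these norms, again uniformly in $t$ and
$K$.

\smallskip
\emph{Step 3: Difference estimate.} We have
\[
u(t)-\ti u(t)=M(t)\big(z(t)-\ti z(t)\big),\qquad
M(t):=\int_0^1DW\big(t,\ti z(t)+\theta(z(t)-\ti z(t))\big)\,d\theta,
\]
and $\|M(t)-I\|\le\frac13$ on both $\Pi Y$ and $\Pi X$. In particular,
$\|z(t)-\ti z(t)\|_Y\le\frac32h(t)$. Integrating \eqref{eq:z}, we write
$z-\ti z=y+x$ with
\begin{align*}
y(t)&:=z(0)-\ti z(0)+\int_0^t\Big[A(t',z)\big(G(t',z)+r\big)
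-A(t',\ti z)\big(G(t',\ti z)+\ti r\big)\Big]\,dt',\\
x(t)&:=\int_0^t\big[A(t',z)e-A(t',\ti z)\ti e\,\big]\,dt'.
\end{align*}
The bounds of Step~2, together with \eqref{est:r} and \eqref{error}, yield
\[
\|M(t)y(t)\|_Y\le2h(0)+C\int_0^th(t')\,dt',\qquad
\lim_{K\to\infty}\|M(t)x(t)\|_X=0 .
\]
Consequently, $M(t)y(t)=\Pi_K(\om(t)-\ti\om(t))-M(t)x(t)$ converges to
$\om(t)-\ti\om(t)$ in each coordinate as $K\to\infty$. Fatou's lemma in
$Y=\ell^2_s$ gives
\[
\|\om(t)-\ti\om(t)\|_Y\le2h(0)+C\int_0^th(t')\,dt' .
\]
The right-hand side is non-decreasing in $t$, so it also bounds $h(t)$. By
Gronwall's inequality,
\[
\|\om-\ti\om\|_{C_T\ell^2_s}\le2e^{CT}\|\om(0)-\ti\om(0)\|_{\ell^2_s},
\]
and uniqueness follows.
\end{proof}

\subsection{Proof of multilinear estimates}\label{subsec:multi}

It remains to prove Proposition~\ref{prop:multi}. An \emph{array} is a summable
family $\alpha=(\alpha(\si))_{\si\in\R}$ in $\Pi Y$. We associate with it the
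non-negative sequences
\[
[\alpha]:=\sum_{\si\in\R}|\alpha(\si)|,\qquad
[\alpha]_\nu:=\sum_{\nu\le\si<\nu+1}|\alpha(\si)|\quad(\nu\in\Z),
\]
where absolute values are taken coordinatewise. Note that
$|g(t)|\le[\hat g]$ for $g\in\cA$. In both cases, $\bX$ will consist of the
functions in $\cA$ whose coefficients lie in $\Pi X$.

\begin{proof}[Proof of Proposition~\ref{prop:multi}, Case {$[A]$}]
Let $w(\si):=(1+|\si|/\la)^{1/2}$, so that $w\ge1$ and
$w(\si_1+\dots+\si_p)\le\prod_lw(\si_l)$. Define
\[
\|g\|_{\bY}:=\big\|[w\hat g]\big\|_Y,\qquad
\|g\|_{\bX}:=\big\|[\hat g]\big\|_X ,
\]
and let $\bY$ be the set of $g\in\cA$ for which the first norm is finite. For
fixed $K$ these norms are equivalent to weighted $\ell^1$ norms of the
coefficients, so the spaces are complete and embedded in $\cA$. The
inequalities \eqref{est:emb} are immediate.

Put $Q:=\la+|\si|+|\phi|$. Then
\[
\max\{\la,\LR{\phi}\}\le Q\le2\Lambda+|\phi+\si|\le3\,|\Lambda+i(\phi+\si)| .
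\]
Since $w(\phi+\si)\le(Q/\la)^{1/2}$ and $\la w(\si)^2=\Lambda\le Q$, we have
\[
\frac{w(\phi+\si)}{Q}\le\frac{\la^{-1/2}}{\LR{\phi}^{1/2}},\qquad
\frac1Q\le\frac{\la^{-\de}}{\LR{\phi}^{1-\de}},\qquad
\frac{\Lambda}{Q}\le\Big(\frac{\Lambda}{Q}\Big)^{1/2}
\le\frac{\la^{1/2}w(\si)}{\LR{\phi}^{1/2}} .
\]
Let $b:=\cB(g^1,\dots,g^p)$. Summing over $\si_1,\dots,\si_p$, we obtain from
these three inequalities the coordinatewise bounds
\begin{align*}
[w\hat b]&\le3\la^{-1/2}\,\cS[\LR{\phi}^{-1/2}]
\big([\hat g^1],\dots,[\hat g^p]\big),\\
[\hat b]&\le3\la^{-\de}\,\cS[\LR{\phi}^{-(1-\de)}]
\big([\hat g^1],\dots,[\hat g^p]\big),\\
|\cG(g^1,\dots,g^p)(t)|&\le3\la^{1/2}\,\cS[\LR{\phi}^{-1/2}]
\big([w\hat g^1],\dots,[w\hat g^p]\big).
\end{align*}
The first and $(A1)$ give \eqref{est:B} for $\bY$, because $\de<\frac12$. The
second and $(A2)$ give \eqref{est:B} for $\bX$. The third and $(A1)$ give
\eqref{est:G}.
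\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:multi}, Case {$[B]$}]
Let $(E_1,E_2):=(\ell^2_{s_1},\ell^2_{s_2})$ if $E=Y$, and $(E_1,E_2):=(X,X)$
if $E=X$. For non-negative sequences $a,b$ we have
\begin{equation}\label{holder}
\|a^{1-\de}b^{\de}\|_E\le\|a\|_{E_1}^{1-\de}\|b\|_{E_2}^{\de}.
\end{equation}
For $E=Y$ this is H\"older's inequality. For $E=X$, normalize $a$ and $b$ and
use $a^{1-\de}b^\de\le(1-\de)a+\de b$. For non-negative arrays with values in
$\Pi E$, set
\[
\|\alpha\|_{E,1}:=\sum_{\nu\in\Z}\big\|[\alpha]_\nu\big\|_{E_1},\qquad
\|\beta\|_{E,2}:=\big\|[\beta]\big\|_{E_2},
\]
and for $g\in\cA$ with coefficients in $\Pi E$, define
\[
\|g\|_{\bE}:=\inf\big\{\|\alpha\|_{E,1}^{1-\de}\|\beta\|_{E,2}^{\de}\ :\
|\hat g|\le\alpha^{1-\de}\beta^{\de}\big\}.
\]

We first check that this is a norm with the property \eqref{est:emb}. Replacing
$(\alpha,\beta)$ with $(c^{\de}\alpha,c^{\de-1}\beta)$, we may restrict the
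infimum to pairs with $\|\alpha\|_{E,1}=\|\beta\|_{E,2}$. The triangle
inequality then follows from
\[
\alpha^{1-\de}\beta^\de+\ti\alpha^{1-\de}\ti\beta^\de
\le(\alpha+\ti\alpha)^{1-\de}(\beta+\ti\beta)^\de .
\]
If $|\hat g|\le\alpha^{1-\de}\beta^\de$, then
$[\hat g]\le[\alpha]^{1-\de}[\beta]^\de$, so \eqref{holder} implies
$\|[\hat g]\|_E\le\|g\|_{\bE}$. This proves the second part of \eqref{est:emb}.
Together with the choice $\alpha=\beta=|\hat g|$, it also shows that for fixed
$K$ the norm is equivalent to that of $\cA$, whence completeness. For a
constant $z$ we use arrays supported at $\si=0$, namely $\alpha=\beta=|z|$ if
$E=X$, and $\alpha=\LR{n}^{s-s_1}|z|$, $\beta=\LR{n}^{s-s_2}|z|$ if $E=Y$. This
proves the first part of \eqref{est:emb}.

We turn to \eqref{est:B}. Choose $\alpha^l,\beta^l$ with
$|\hat g^l|\le(\alpha^l)^{1-\de}(\beta^l)^\de$. For $|n|\le K$ and $\tau\in\R$,
put
\[
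\cP(\alpha)_n(\tau):=\sum_{n=n_1+\dots+n_p}\
\sum_{\substack{\si_1,\dots,\si_p\\ \phi+\si=\tau}}
|m|\prod_{l=1}^p\alpha^l_{n_l}(\si_l),
\]
and define $\cP(\beta)$ in the same way. Let $\kappa(\tau):=|\la+i\tau|^{-1}$
and $q:=\frac1{1-\de}>1$. By H\"older's inequality, $b:=\cB(g^1,\dots,g^p)$
satisfies
\begin{equation}\label{factor}
|\hat b|\le\big(\kappa^q\,\cP(\alpha)\big)^{1-\de}\,\cP(\beta)^{\de}.
\end{equation}
Since $[\cP(\beta)]\le\cS[1]([\beta^1],\dots,[\beta^p])$, the estimate $(B1)'$
(if $E=Y$) or $(B2)'$ (if $E=X$) gives
\begin{equation}\label{end2}
\|\cP(\beta)\|_{E,2}\le C\|\beta^j\|_{E,2}\prod_{l\ne j}\|\beta^l\|_{Y,2}.
\end{equation}
Next, if $\si_l\in[\nu_l,\nu_l+1)$ for each $l$ and
$\phi+\si\in[\nu,\nu+1)$, then $\phi\in[\mu-p,\mu+1)$ with
$\mu=\nu-\nu_1-\dots-\nu_p$. Hence
\[
[\cP(\alpha)]_\nu\le\sum_{\nu_1,\dots,\nu_p\in\Z}\ \sum_{k=0}^{p}
\cS[\chi_{\nu-\nu_1-\dots-\nu_p-k}]
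\big([\alpha^1]_{\nu_1},\dots,[\alpha^p]_{\nu_p}\big).
\]
We apply $(B1)$ (if $E=Y$) or $(B2)$ (if $E=X$) to each term, which bounds the
$E_1$ norm of this sequence uniformly in $\nu$. As
$\sum_{\nu}\sup_{[\nu,\nu+1)}\kappa^q\le C\la^{1-q}$, we obtain
\begin{equation}\label{end1}
\|\kappa^q\,\cP(\alpha)\|_{E,1}\le C\la^{1-q}\|\alpha^j\|_{E,1}
\prod_{l\ne j}\|\alpha^l\|_{Y,1}.
\end{equation}
Now combine \eqref{factor}, \eqref{end2} and \eqref{end1}, and take the infimum
over all $\alpha^l,\beta^l$. This is \eqref{est:B}, because
$(1-q)(1-\de)=-\de$. Finally, $\cG=\la\cB$ in the present case, so
\eqref{est:G} is a consequence of \eqref{est:emb} and \eqref{est:B}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Comments on systems}\label{subsec:system}

Equations involving $\bar u$ lead to systems of the form \eqref{Abs}, possibly
with several nonlinear terms of different degrees; see
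\cite[Section~2.5]{K19}. Suppose that there are finitely many components and
terms, and that the same one of $[A]$, $[B]$ holds for all terms, with a common
$\de$. We then take for $Y$ and $X$ the products of the spaces of the
components, and for $\cB$ and $\cG$ the sums of the operators associated with
the individual terms. Proposition~\ref{prop:multi} applies to each summand, so
\eqref{small} again holds for large $\la$, and the rest of the argument is
unchanged.

\end{document}
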